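# Weak and sparse fields for the Ising model on an arbitrary Galton–Watson tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayuso Ventura and Berger found how sparse a Bernoulli field can be and still magnetize the root of a Galton–Watson tree, assuming an offspring moment of order $q>1$. We solve this problem for every offspring law, including infinite mean, and for arbitrary nonnegative or symmetric i.i.d. fields. For finite mean, their threshold is correct exactly when $\mathbb E[X\log X]<\infty$; otherwise it acquires a correction that depends on the temperature. For finite mean and nonnegative fields we also identify the limit of the magnetization, inside the critical window and above it. The main tool is a two-sided estimate of the magnetization by a scalar recursion, with constants that depend only on the temperature.

## 1. Introduction

### 1.1 The model

Let $T$ be a Galton–Watson tree with root $o$ and offspring variable $X\in\{0,1,2,\dots\}$ of mean $\nu\in(1,\infty]$. Write $T_n$ for generations $0,\dots,n$, $Z_k$ for the size of generation $k$, and $\mathcal S$ for the survival event. Fix $\beta\in(0,\infty)$ and put $\theta=\tanh\beta$. The root magnetization $m_n$ is the mean of $\sigma_o$ under the measure on $\{\pm1\}^{T_n}$ proportional to
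$$\exp\Big(\beta\sum_{v\sim w}\sigma_v\sigma_w+\sum_vB_v\sigma_v\Big).$$

In the **bulk model**, the fields $B_v$ are independent copies of a real random variable $B^{(n)}$, independent of $T$. In the **boundary model**, this holds on generation $n$ and the other fields vanish. We treat two cases together:

- $j=1$: the fields are nonnegative;
- $j=2$: the fields have a symmetric law.

Set
$$a_n=\mathbb E|\tanh B^{(n)}|^j,\qquad \lambda=\nu\theta^j,\qquad \pi=\lim_{\varepsilon\downarrow0}\liminf_{n\to\infty}\mathbb P(|m_n|>\varepsilon).$$
The condition $a_n\to0$ means that $B^{(n)}\to0$ in probability. It implies $\pi\le\mathbb P(\mathcal S)$. We say that the root is **magnetized** if $\pi=\mathbb P(\mathcal S)$. When $X\ge1$, this is the definition in [1]. The Bernoulli field of [1] is the case $j=1$, $B^{(n)}=\beta\cdot\mathrm{Bernoulli}(p_n)$, for which $a_n=\theta p_n$.

### 1.2 Previous results

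Lyons [6] proved that the plus boundary condition magnetizes the root if and only if $\nu\theta>1$. Pemantle and Peres [7] gave capacity criteria on general trees, both for the plus boundary condition and for i.i.d. symmetric $\pm$ boundary spins. In the latter case the transition on a Galton–Watson tree is at $\nu\theta^2=1$.

For vanishing fields, the best result I know of is the following.

> **Theorem (Ayuso Ventura and Berger [1, Theorems 1.4 and 1.5]).** Suppose $X\ge1$ and $\mathbb EX^q<\infty$ for some $q>1$. For the Bernoulli field with $p_n\to0$, in either model, the root is magnetized if and only if $\nu\theta>1$ and $\liminf p_n(\nu\theta)^n>0$.

That paper also indicates extensions, under the same moment assumption, to trees with leaves and to some other nonnegative fields. It asks for matching bounds at $\nu\theta=1$ (Remark 4.10) and proposes symmetric sparse fields as a direction of study (§1.5.5).

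The sequel [2] gives near-critical estimates for the plus boundary condition. For heavy tails, its upper and lower bounds do not match in the subcritical regime [2, Theorem 1.10].

### 1.3 New results

Put
$$g_1(t)=\frac t{\sqrt{1+t^2}},\qquad g_2(t)=\frac t{1+t}.$$
In the first theorem, the offspring and field laws are arbitrary and may depend on the generation.

**Theorem 1 (universal estimate).** Let all offspring numbers and fields in $T_n$ be independent, distributed as $X_k$ and $B_k$ in generation $k$. Suppose the fields are all nonnegative ($j=1$) or all symmetric ($j=2$). Put $b_k=\mathbb E|\tanh B_k|^j$ and define
$$z_{n+1}=0,\qquad z_k=\mathbb E\,g_j\big(b_k+\theta^jX_kz_{k+1}\big)\quad(0\le k\le n).\tag{1}$$
Then
$$C^{-1}z_0\le\mathbb E|m_n|^j\le Cz_0 .$$
The constant $C$ depends only on $\beta$, and is bounded for $\beta$ in compact subsets of $(0,\infty)$.

For the bulk and boundary models, write $z_{n,k}$ for the solution of (1).

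**Theorem 2 (every offspring law).** Suppose $a_n\to0$. In either model, $m_n\to0$ in probability if and only if $z_{n,0}\to0$. Moreover,
$$\pi=\lim_{k\to\infty}\liminf_{n\to\infty}\mathbb P(Z_kz_{n,k}>k).$$

For finite mean this becomes explicit. If $\nu<\infty$ and $\lambda>1$, fix $c_0$ with $\theta^j\mathbb E[X\wedge c_0]>1$ and define
$$c_{k+1}=\theta^j c_k\,\mathbb E[X\wedge c_k].\tag{2}$$

**Theorem 3 (sharp threshold).** Suppose $\nu<\infty$ and $a_n\to0$. The following hold in either model, for $j=1,2$.

1. If $\lambda\le1$, then $m_n\to0$ in probability.
2. If $\lambda>1$, the root is magnetized if and only if $\liminf a_nc_n>0$. Also, $m_n\to0$ in probability if and only if $a_nc_n\to0$.
3. If $\lambda>1$, then $c_n/\lambda^n$ decreases to a limit. The limit is positive if and only if $\mathbb E[X\log^+X]<\infty$.

Thus, for $1<\nu\theta<\infty$, the criterion of [1] is valid **if and only if** $\mathbb E[X\log^+X]<\infty$. Otherwise it fails for $p_n=(\nu\theta)^{-n}$.

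For example, if $\mathbb P(X>x)\sim A/(x\log^2x)$, then
$$c_n=\lambda^n\,n^{-A/(\nu\log\lambda)+o(1)}.\tag{3}$$
The correction depends on $\beta$. So the threshold cannot be obtained by replacing $\nu^n$ with the true size of generation $n$.

Let $m^+$ be the root magnetization of $T$ in the zero-field plus state.

**Theorem 4 (the limit).** Suppose $j=1$, $\nu<\infty$ and $\lambda>1$. There is a random function $M:[0,\infty]\to[0,1)$, measurable with respect to $T$, with the following properties.

1. Almost surely, $M$ is continuous and concave, $M(0)=0$ and $M(\infty)=m^+$. On $\mathcal S$ it is strictly increasing.
2. For any field laws with $a_n\to0$ and $a_nc_n\to t\in[0,\infty]$, we have, in probability,
$$m_n\to M(t)\quad\text{(boundary model)},\qquad m_n\to M\Big(\frac{\lambda t}{\lambda-1}\Big)\quad\text{(bulk model)}.$$

So the randomness of the field disappears in the limit, and its law matters only through $\mathbb E\tanh B^{(n)}$. Any vanishing field above the threshold produces the full plus magnetization. This goes beyond [1] even for bounded offspring.

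Section 6 gives two further consequences: an explicit doubly exponential threshold for power tails with infinite mean, and matching critical and near-critical rates.

Below, $c$ and $C$ denote positive constants that may change from line to line, and $\asymp$ denotes comparability up to such constants.

## 2. The universal estimate

### 2.1 Preliminaries

Let $f(x)=\operatorname{artanh}(\theta\tanh x)$. The standard tree recursion [6] is
$$x_v=B_v+\sum_{w\text{ child of }v}u_w,\qquad u_v=f(x_v),\qquad m_n=\tanh x_o=\theta^{-1}\tanh u_o,\tag{4}$$
with an empty sum in generation $n$. We call $u_v$ the *message* of $v$.

The function $f$ is odd, $f(\infty)=\beta$, and
$$f'(x)=\frac{\theta}{1+(1-\theta^2)\sinh^2x}.$$
Hence $f$ is increasing and $\theta$-Lipschitz, and $|(\log f')'|\le2$. On $[0,\infty)$ it is strictly concave and subadditive. Messages are nonnegative if $j=1$ and symmetric if $j=2$.

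For $\gamma>0$ and $x,t\ge0$, put
$$\psi_\gamma(x)=\frac{x}{\sqrt{1+\gamma x^2}},\qquad g_{j,\gamma}(t)=\psi_\gamma(t^{1/j})^j=\gamma^{-j/2}g_j(\gamma^{j/2}t).\tag{5}$$
The function $g_{j,\gamma}$ is increasing and concave in $t$, and decreasing in $\gamma$. Note that $\psi_\gamma(x)^{-2}=x^{-2}+\gamma$.

As in [7], there is $\kappa\in(0,\theta^2/\beta^2)$ such that
$$\theta\psi_1\le f\le\theta\psi_\kappa\quad\text{on }[0,\infty).\tag{6}$$
For the lower bound, $f(x)\ge\theta\tanh x=\theta\psi_1(\sinh x)$. For the upper bound, $\theta^2f(x)^{-2}-x^{-2}$ is positive and continuous, with limits $2(1-\theta^2)/3$ at $0$ and $\theta^2/\beta^2$ at $\infty$. Take $\kappa$ to be half its infimum. This is locally uniform in $\beta$.

We also use the following fact. Let $\xi\ge0$ be a bounded random variable and let $h$ be nondecreasing. Let $\phi\ge0$ satisfy $\phi(0)=0$, with $\phi(x)/x$ nonincreasing. Then
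$$\mathbb E[\phi(\xi)h(\xi)]\,\mathbb E\xi\le\mathbb E[\xi h(\xi)]\,\mathbb E\phi(\xi).\tag{7}$$
This is Chebyshev's association inequality under the size-biased law of $\xi$. Similar comparisons of moments under concave maps appear in [7].

### 2.2 A reverse Jensen inequality

**Lemma 5.** Let $0<\gamma<\Gamma$. There is $L=L(\gamma,\Gamma)$ with the following property. If $\xi_1,\dots,\xi_d$ are independent, and all nonnegative ($j=1$) or all symmetric ($j=2$), then
$$\mathbb E\,\psi_\gamma\Big(\Big|\sum_i\xi_i\Big|\Big)^j\ \ge\ g_{j,L}\Big(\sum_i\mathbb E\,\psi_\Gamma(|\xi_i|)^j\Big).$$

The constant $L$ does not depend on $d$, and $g_{j,L}'(0)=1$. These two facts let us iterate the inequality without losing a factor in each generation.

*Proof.* By scaling, assume $\gamma<\Gamma=1$. Put
$$\Xi=\sum_i\xi_i,\qquad s_i=\psi_1(|\xi_i|)^j,\qquad S=\sum_is_i,\qquad t=\mathbb ES.$$
In pointwise computations we omit indices with $\xi_i=0$ and assume $S>0$. The resulting upper bounds on $S$ are trivial when $S=0$.

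*Case $j=1$.* We have $s_i^3/\xi_i^2=s_i-s_i^3$. Hölder's inequality therefore gives $S^3\le\Xi^2\sum_i(s_i-s_i^3)$, and so
$$S^3\le\psi_\gamma(\Xi)^2\,W,\qquad W:=S-\sum_is_i^3+\gamma S^3 .$$
Taking cube roots and applying Hölder's inequality to the expectation gives
$$t^3\le(\mathbb E\psi_\gamma(\Xi))^2\,\mathbb EW.$$

Let $R=\sum_i\mathbb Es_i^3$. By Cauchy–Schwarz, $\sum_i\mathbb Es_i^2\le\sqrt{tR}$. Independence then gives $\mathbb ES^3\le R+3t\sqrt{tR}+t^3$. Hence
$$\mathbb EW\le t-(1-\gamma)R+3\gamma t^{3/2}R^{1/2}+\gamma t^3\le t+Lt^3,\qquad L=\gamma+\frac{9\gamma^2}{4(1-\gamma)}.$$
Thus $\mathbb E\psi_\gamma(\Xi)\ge t/\sqrt{1+Lt^2}$.

*Case $j=2$.* Put $y_i=\xi_i^2$, $Q=\sum_iy_i$ and $Y=\mathbb E[g_2(\Xi^2)\mid y_1,\dots,y_d]$. Given the $y_i$, the signs of the $\xi_i$ are independent and fair. The conditional second and fourth moments of $\Xi$ are therefore $Q$ and $3Q^2-2\sum_iy_i^2$. By Cauchy–Schwarz,
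$$Q^2\le Y\Big(Q+3Q^2-2\sum_iy_i^2\Big).$$

We have $s_i=g_2(y_i)$, so $s_i^2/y_i=s_i-s_i^2$. Cauchy–Schwarz gives $S^2/Q\le\sum_i(s_i-s_i^2)$.

Next apply (7) to the empirical law of the $y_i$, with $\phi=g_2$, first for $h=g_2$ and then for $h(y)=y$. This gives
$$Q^2\sum_is_i^2\le QS\sum_iy_is_i\le S^2\sum_iy_i^2.$$
Combining the three inequalities,
$$\frac{S^2}{Y}\le\sum_i(s_i-s_i^2)+3S^2-2\sum_is_i^2=S+3\sum_{i\ne l}s_is_l.$$
The right side has expectation at most $t+3t^2$. One more application of Cauchy–Schwarz gives $\mathbb EY\ge t/(1+3t)$. Since $\psi_\gamma\ge\psi_1$, the lemma holds with $L=3$. ∎

### 2.3 Proof of Theorem 1

On $[0,\infty)$, the functions $\tanh$, $f$ and each $\psi_\gamma$ are comparable. We may therefore estimate the $j$-th moment of any of them at $|x_o|$.

*Lower bound.* Take $\Gamma=2/(1-\theta^2)$ and $\gamma=1+\theta^2\Gamma=\Gamma-1$. By (6), for $x\ge0$,
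$$\psi_\Gamma(f(x))\ge\psi_\Gamma(\theta\psi_1(x))=\theta\psi_\gamma(x).$$
Let $\ell_k=\mathbb E\psi_\gamma(|x_v|)^j$ for a vertex $v$ of generation $k$, and let $\ell_{n+1}=0$. Condition on the number of children of $v$, and apply Lemma 5 to $B_v$ and the children's messages. This gives
$$\ell_k\ge\mathbb E\,g_{j,L}\big(c\,b_k+\theta^jX_k\ell_{k+1}\big).$$
Increase $L$ so that $cL^{j/2}\ge1$. By (5),
$$L^{j/2}\ell_k\ge\mathbb E\,g_j\big(b_k+\theta^jX_kL^{j/2}\ell_{k+1}\big).$$
Backward induction gives $L^{j/2}\ell_0\ge z_0$.

*Upper bound.* As in [1], we use Jensen's inequality. Let $e_k=\theta^{-j}\mathbb E|u_v|^j$ for $|v|=k$, and let $e_{n+1}=0$. Let $K<\infty$ solve $\psi_\kappa(K)=\beta/\theta$.

Given $B_v$ and the number $X_v$ of children, the mean of $|x_v|^j$ is $|B_v|^j+\theta^jX_ve_{k+1}$. For $j=2$ this uses that messages are centered. It follows that
$$\theta^{-j}\,\mathbb E\big[|u_v|^j\mid B_v,X_v\big]\le g_{j,\kappa}\big((|B_v|\wedge K)^j+\theta^jX_ve_{k+1}\big).$$
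Indeed, for $|B_v|\le K$ this follows from (6) and Jensen's inequality. For $|B_v|>K$, the right side is at least $(\beta/\theta)^j$.

Averaging over $B_v$ by Jensen's inequality gives
$$e_k\le\mathbb E\,g_{j,\kappa}(Cb_k+\theta^jX_ke_{k+1}).$$
In this last inequality, decrease $\kappa$ so that $C\kappa^{j/2}\le1$. Then (5) and induction give $\kappa^{j/2}e_0\le z_0$.

All constants depend only on $\beta$, locally uniformly. ∎

Since $C$ does not depend on the fields, a monotone limit shows that for $j=1$ the theorem also allows $B_v=+\infty$. In particular, it covers the plus boundary condition.

## 3. Proof of Theorem 2

The first assertion follows from Theorem 1, since $|m_n|\le1$.

Put $\pi_k=\liminf_n\mathbb P(Z_kz_{n,k}>k)$. Given $T_k$, the messages of generation $k$ are i.i.d., and Theorem 1 gives $\mathbb E|u_v|^j\asymp z_{n,k}$. For fixed $k$, we also have $\sum_{|v|<k}|B_v|\to0$ in probability as $n\to\infty$.

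*Upper bound on $\pi$.* Let $x_o^0$ be the value of $x_o$ after deleting the fields in generations $0,\dots,k-1$. Then $|x_o-x_o^0|\le\sum_{|v|<k}|B_v|$. Iterating $|f(x)|\le\theta|x|$, and using centering when $j=2$, gives
$$\mathbb E[|x_o^0|^j\mid T_k]\le C\theta^{jk}Z_kz_{n,k}.$$
By Markov's inequality,
$$\liminf_n\mathbb P(|m_n|>2\varepsilon)\le\pi_k+Ck\theta^{jk}\varepsilon^{-j}.$$
Hence $\pi\le\liminf_k\pi_k$.

*Lower bound on $\pi$.* Fix $k$ and $D$. Condition on a realization of $T_k$ with at most $D$ vertices and $Z_kz_{n,k}>k$. Then $z_{n,k}\ge1/D$.

For $|v|=k$ we have $\mathbb E|u_v|^j\ge cz_{n,k}$ and $|u_v|\le\beta$. Taking $\delta^j=c/(2D)$ gives
$$\mathbb P(|u_v|\ge\delta)\ge c'z_{n,k},\qquad c'=c/(2\beta^j).$$
The number $N$ of generation-$k$ vertices with $|u_v|\ge\delta$ is thus binomial with mean at least $c'k$. By Chebyshev's inequality, $N\ge c'k/2$ except with probability at most $4/(c'k)$.

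With probability tending to one as $n\to\infty$, all fields in generations $0,\dots,k-1$ are at most $1$ in absolute value. On this event, $|x_w|\le1+\beta D$ for all $|w|<k$, whatever values in $[-\beta,\beta]$ the generation-$k$ messages take. The chain rule then gives
$$\frac{\partial m_n}{\partial u_v}\ge\eta\qquad(|v|=k)$$
for some $\eta=\eta(k,D,\beta)>0$.

If $j=1$ and $N\ge1$, it follows that $m_n\ge\eta\delta$.

If $j=2$, we use Erdős's argument for the Littlewood–Offord problem [5]. Condition on the fields in generations $0,\dots,k-1$ and on all generation-$k$ messages, except for the signs of the $N$ large ones. These signs are independent and fair. Changing one from $-$ to $+$ increases $m_n$ by at least $2\eta\delta$. So the sign patterns with $|m_n|<\eta\delta$ form an antichain. By Sperner's theorem, they have probability at most $2^{-N}\binom N{\lfloor N/2\rfloor}\le N^{-1/2}$.

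In both cases,
$$\pi\ge\pi_k-\mathbb P(|T_k|>D)-Ck^{-1/2},$$
where $C$ depends only on $\beta$. Let $D\to\infty$ and then $k\to\infty$. This gives $\pi\ge\limsup_k\pi_k$. ∎

## 4. Finite mean: proof of Theorem 3

Put $r=\theta^j$. When $\lambda>1$, (2) shows that $c_k\to\infty$ and
$$1<c_1/c_0\le c_{k+1}/c_k\uparrow\lambda.\tag{8}$$

**Lemma 6.** Suppose $\nu<\infty$ and $\lambda>1$. Let $\phi:[0,\infty)\to[0,\infty)$ be bounded, increasing and concave, with $\phi(x)=rx+O(x^2)$. Put $\Phi(y)=\mathbb E\phi(Xy)$. For $t>0$, define $\rho_k>0$ by
$$\Phi(t/c_{k+1})=\rho_k\,t/c_k.$$
Then $\sum_k|\rho_k-1|<\infty$. Moreover, the iterates of $\Phi$ satisfy
$$\frac{1}{C_tc_k}\le\Phi^{\circ l}\Big(\frac t{c_{k+l}}\Big)\le\frac{C_t}{c_k}\qquad(k,l\ge0).\tag{9}$$

*Proof.* Let $y=t/c_{k+1}$. Then $t/c_k=ry\,\mathbb E[X\wedge c_k]$ and $t/\lambda\le yc_k\le t$. Use the expansion of $\phi$ when $X\le c_k$, and its boundedness when $X>c_k$. This gives
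$$|\phi(Xy)-ry(X\wedge c_k)|\le C_t\,yX\min\Big(\frac X{c_k},\frac{c_k}X\Big).$$
By (8), $\sum_k\min(X/c_k,c_k/X)$ is bounded by a deterministic constant. Hence $\sum_k|\rho_k-1|\le C_t\,\mathbb EX<\infty$.

Concavity and monotonicity give
$$\min(1,s)\Phi(y)\le\Phi(sy)\le\max(1,s)\Phi(y)\qquad(s,y\ge0).$$
Now (9) follows by iteration, because $\prod_k\min(1,\rho_k)>0$ and $\prod_k\max(1,\rho_k)<\infty$. ∎

For the rest of the paper, $\Phi(y)=\mathbb Eg_j(rXy)$. This function is increasing and subadditive. In both models,
$$\Phi(z_{n,k+1})\le z_{n,k}\le a_n+\Phi(z_{n,k+1}),\qquad a_n/2\le z_{n,n}\le a_n.\tag{10}$$
Consequently,
$$\Phi^{\circ(n-k)}(a_n/2)\le z_{n,k}\le\sum_{l=0}^{n-k}\Phi^{\circ l}(a_n).\tag{11}$$

*Part 1.* If $\lambda\le1$, then $\Phi(\varepsilon)<\varepsilon$ for every $\varepsilon>0$. Once $a_n\le\varepsilon-\Phi(\varepsilon)$, induction in (10) gives $z_{n,0}\le\varepsilon$.

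*Part 2.* Suppose $a_nc_n\to0$ along a subsequence, and fix $i$. By (8), eventually $a_n\le1/c_{n+i}$ along that subsequence. Then (9) and (11) give
$$z_{n,0}\le C\sum_{l=0}^n\frac1{c_{n+i-l}}\le\frac{C'}{c_i}.$$
Since $i$ is arbitrary, $m_n\to0$ in probability along the subsequence. In particular, $\pi=0$.

Suppose instead that $a_nc_n$ is bounded below along a subsequence. Along it, (9) and (11) give
$$z_{n,k}\ge c/c_k\ge c'\lambda^{-k}\qquad(0\le k\le n).$$
Taking $k=0$ shows that $m_n$ does not tend to $0$.

If $\liminf a_nc_n>0$, this bound holds for all large $n$. The Seneta–Heyde theorem [8, Chapter 5] implies that $Z_k^{1/k}\to\nu$ almost surely on $\mathcal S$. Since $\nu>\lambda$, we get $\mathbb P(c'Z_k\lambda^{-k}>k)\to\mathbb P(\mathcal S)$. By Theorem 2, the root is magnetized. This proves both equivalences.

*Part 3.* By (2),
$$\frac{c_n}{c_0\lambda^n}=\prod_{k<n}\Big(1-\frac{\mathbb E(X-c_k)_+}{\nu}\Big).$$
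The limit is positive if and only if $\mathbb E\sum_k(X-c_k)_+<\infty$. By (8), $\sum_k(x-c_k)_+\asymp x\log x$ for large $x$. ∎

In example (3), $\mathbb E(X-c_k)_+\sim A/\log c_k\sim A/(k\log\lambda)$. The product formula then gives (3).

## 5. The limit: proof of Theorem 4

Throughout this section, $j=1$, $\nu<\infty$ and $\lambda>1$.

For $k\ge1$, let $\mathcal U_k(\mathbf y)$ be the root message when the generation-$k$ messages are prescribed to be $\mathbf y=(y_v)\ge0$ and earlier generations carry no field. A scalar argument denotes a constant vector. The function $\mathcal U_k$ depends only on $T_k$. It is nondecreasing and concave, is bounded by $\beta$, and vanishes at $0$.

### 5.1 Averaging on a fixed tree

**Lemma 7.** Fix $T_k$. Let $(u_v)_{|v|=k}$ be independent, with values in $[0,\beta]$ and $\operatorname{Var}u_v\le\varepsilon\,\mathbb Eu_v$. Then
$$\mathbb E\big|\mathcal U_k((u_v))-\mathcal U_k((\mathbb Eu_v))\big|\le C\sqrt\varepsilon,$$
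where $C$ depends only on $\beta$.

*Proof.* Let $x\ge0$ be a bounded random variable with mean $a>0$ and variance at most $Da$. Since $f$ is increasing and $\theta$-Lipschitz, $\operatorname{Var}f(x)\le\theta\operatorname{Cov}(f(x),x)$. By (7) with $\phi=f$ and $h(x)=x$, this covariance is at most $D\,\mathbb Ef(x)$. Thus
$$\operatorname{Var}f(x)\le\theta D\,\mathbb Ef(x).\tag{12}$$

The function $x^2/f(x)$ has bounded second derivative on $[0,\infty)$. By Jensen's inequality, Cauchy–Schwarz and Taylor's formula,
$$f(a)\ge\mathbb Ef(x)\ge\frac{a^2}{\mathbb E[x^2/f(x)]}\ge\frac{a^2}{a^2/f(a)+CDa}\ge\frac{f(a)}{1+CD}.\tag{13}$$

The property "variance at most $D$ times the mean" is preserved by independent sums. So (12) gives $\operatorname{Var}x_w\le\varepsilon\theta^{k-1-|w|}\,\mathbb Ex_w$ for $|w|<k$. In particular, $\operatorname{Var}u_o\le\beta\varepsilon$.

Now iterate (13), using $f(sx)\ge sf(x)$ for $s\le1$. This gives
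$$\mathcal U_k((\mathbb Eu_v))\ge\mathbb Eu_o\ge\mathcal U_k((\mathbb Eu_v))\prod_{l\ge0}(1+C\varepsilon\theta^l)^{-1}.$$
The product is at least $e^{-C\varepsilon/(1-\theta)}$, and the lemma follows. ∎

### 5.2 Construction of the limit

The construction is a nonlinear analogue of the martingale in the Seneta–Heyde theorem. Put $U_k(t)=\mathcal U_k(\theta t/c_k)$. If $X_v$ denotes the number of children of $v$, then
$$U_{k+1}(t)=\mathcal U_k\big((f(X_v\theta t/c_{k+1}))_{|v|=k}\big).$$
Apply Jensen's inequality, and Lemma 6 with $\phi=f$ and $\theta t$ in place of $t$:
$$\mathbb E[U_{k+1}(t)\mid T_k]\le\mathcal U_k(\rho_k\theta t/c_k)\le\max(1,\rho_k)\,U_k(t).$$
After division by a convergent product, $U_k(t)$ is therefore a nonnegative supermartingale. So it converges almost surely for all rational $t>0$.

Concavity and monotonicity give
$$|U_k(s)-U_k(t)|\le\beta\,\frac{|s-t|}{\max(s,t)}.\tag{14}$$
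Hence $U_k$ converges almost surely, locally uniformly on $(0,\infty)$, to a nondecreasing concave function $U$. Set $U(0)=0$ and $U(\infty)=\sup_tU(t)$.

Let $\Phi_f(y)=\mathbb Ef(Xy)$. If $\theta t\le\lambda^{-i}$, then $\theta t/c_k\le1/c_{k+i}$. Repeated use of Jensen's inequality, followed by (9), gives
$$\mathbb EU_k(t)\le\Phi_f^{\circ k}(1/c_{k+i})\le C/c_i.$$
Thus $U(0+)=0$ almost surely.

Write $U_k^v$ and $U^v$ for the same functions built from the subtree of $v$. We have $U_{k+1}(t)=f\big(\sum_{|v|=1}U_k^v(tc_k/c_{k+1})\big)$. Letting $k\to\infty$ gives
$$U(t)=f\Big(\sum_{|v|=1}U^v(t/\lambda)\Big),\qquad t\in[0,\infty].\tag{15}$$

Define
$$M(t)=\theta^{-1}\tanh U(t).$$
This function is continuous, concave and nondecreasing, and $M(0)=0$. By (4), it suffices to prove convergence of the root message.

### 5.3 Convergence for finite $t$

The case $t=0$ is part of Theorem 3. Suppose $a_nc_n\to t\in(0,\infty)$, and fix an integer $h$. In the boundary model, put $I=\{h\}$ and $\chi=1$. In the bulk model, put $I=\{0,\dots,h\}$ and $\chi=\lambda/(\lambda-1)$.

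**The last $h$ generations.** Let $u$ have the law of a message in generation $n-h$. Given the subtree of depth $h$ that produces it, $u$ is a function $F$ of the variables $\tau_v=\tanh B_v$, where $v$ ranges over the depths in $I$.

The function $F$ is smooth on the closed unit cube. Indeed, the magnetization of that subtree's root is
$$\frac{\langle\sigma_o\prod_v(1+\tau_v\sigma_v)\rangle_0}{\langle\prod_v(1+\tau_v\sigma_v)\rangle_0},$$
where $\langle\cdot\rangle_0$ is the zero-field average, and the denominator is positive.

We have $F(0)=0$. If only $\tau_v$ is nonzero, then $F$ equals $F_v:=\operatorname{artanh}(\theta^{|v|+1}\tau_v)$. Since the mixed second derivatives are bounded, for $i=1,2$ we have
$$F^i=\sum_vF_v^i+O\Big(\sum_{v\ne w}\tau_v\tau_w\Big),$$
with a constant depending on the subtree.

For a fixed subtree, the remainder has mean $O(a_n^2)$. By subadditivity, $F\le\sum_vF_v\le\beta\sum_v\tau_v$. So the absolute mean of the remainder is also at most $Ca_n$ times the size of the subtree, which is integrable. By dominated convergence, with $\tau=\tanh B^{(n)}$,
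$$\mathbb Eu^i=\sum_{l\in I}\nu^l\,\mathbb E\big[\operatorname{artanh}(\theta^{l+1}\tau)^i\big]+o(a_n)\qquad(n\to\infty).$$

Now $\operatorname{artanh}(\theta^{l+1}\tau)=\theta^{l+1}\tau+O(\theta^{2l}\tau)$, and its square is $O(\theta^{2l}\tau)$. As $h\to\infty$,
$$\sum_{l\in I}\lambda^l\sim\chi\lambda^h,\qquad\sum_{l\le h}\nu^l\theta^{2l}=o(\lambda^h).$$
Also, $a_nc_{n-h}\to t\lambda^{-h}$ as $n\to\infty$. Set $t_{n,h}=c_{n-h}\mathbb Eu/\theta$ and $\varepsilon_{n,h}=\mathbb Eu^2/\mathbb Eu$. We conclude that
$$\lim_{h\to\infty}\limsup_{n\to\infty}\big(|t_{n,h}-\chi t|+\varepsilon_{n,h}\big)=0.\tag{16}$$

**The earlier fields.** Let $u_o^0$ be the root message after deleting the fields in generations $0,\dots,n-h-1$. By induction from the subadditivity of $f$, the root message is subadditive in the field vector. So $u_o-u_o^0$ lies between $0$ and the message produced by the deleted fields alone.

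For large $n$ we have $a_n\le2t/c_n$. Theorem 1, the upper bound in (11) for depth $n-h-1$, and (9) then give
$$\mathbb E|u_o-u_o^0|\le C\sum_{l<n-h}\Phi^{\circ l}(a_n)\le C_t\sum_{i>h}\frac1{c_i}.$$

**Conclusion.** Lemma 7, applied conditionally on $T_{n-h}$, gives
$$\mathbb E|u_o^0-U_{n-h}(t_{n,h})|\le C\sqrt{\varepsilon_{n,h}}.$$
Combine the last two bounds with (14) and (16). Letting $n\to\infty$ and then $h\to\infty$ shows that $u_o\to U(\chi t)$ in $L^1$.

In particular, Theorem 3 now implies $\mathbb P(U(\infty)>0)>0$.

### 5.4 Identification of $M(\infty)$

We use a telescoping argument, in the spirit of the one Dembo and Montanari [3] use for positive fields. Put
$$V_v=U^v(\infty),\qquad \xi_v=\sum_{w\text{ child of }v}V_w.$$
By (15), $V_v=f(\xi_v)$. Writing $w<v$ for strict ancestors, define
$$\Pi_v=\prod_{w<v}f'(\xi_w),\qquad N_k=\sum_{|v|=k}\Pi_v,\qquad D_k=\sum_{|v|=k}\Pi_vV_v.$$
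The numbers $\Pi_v$ are the partial derivatives of $\mathcal U_k$ at $(V_v)_{|v|=k}$. By concavity,
$$0\le\mathcal U_k(\beta)-V_o\le\beta N_k.\tag{17}$$

Let $\Delta(x)=f(x)-xf'(x)$, which is positive for $x>0$. Then
$$D_k-D_{k+1}=\sum_{|v|=k}\Pi_v\,\Delta(\xi_v).$$

For $|v|=k$, let $\Pi_v^0$ be the value of $\Pi_v$ after replacing $V_v$ by $0$ and recomputing at the ancestors of $v$. This decreases each ancestral $\xi_w$ by at most $\beta\theta^{k-1-|w|}$. Since $|(\log f')'|\le2$,
$$e^{-2\beta/(1-\theta)}\,\Pi_v^0\le\Pi_v\le\Pi_v^0 .$$
Given $T_k$, the variable $\xi_v$ is independent of $\Pi_v^0$ and has the unconditional law of $\xi_o$. Therefore
$$\mathbb E[D_k-D_{k+1}]\ge e^{-2\beta/(1-\theta)}\,\mathbb E\Delta(\xi_o)\,\mathbb EN_k.$$

We have $0\le D_k\le D_0\le\beta$, and $\mathbb E\Delta(\xi_o)>0$ by the end of §5.3. Summing over $k$ gives $\sum_k\mathbb EN_k<\infty$. By (17), $\mathcal U_k(\beta)\to U(\infty)$ almost surely.

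Since $\mathcal U_k(\beta)$ is the root message with plus boundary condition in generation $k$, this proves $M(\infty)=m^+$.

### 5.5 The case $t=\infty$ and strict monotonicity

Suppose $a_nc_n\to\infty$, and fix $s>0$. Keep each field independently with probability $s/(a_nc_n)$, and set it to $0$ otherwise. This lowers the root message. By §5.3, the lowered message tends to $U(\chi s)$ in probability.

In the other direction, for fixed $k$,
$$u_o\le\mathcal U_k(\beta)+\sum_{|v|<k}B_v,$$
and the sum tends to $0$ in probability. Letting $s,k\to\infty$ proves that $u_o\to U(\infty)$ in probability.

Finally, fix $t<\infty$. By (15), the equality $U(t)=U(\infty)$ forces $U^v(t\lambda^{-k})=U^v(\infty)$ for every $|v|=k$. As $s\downarrow0$,
$$\mathbb P(U(s)=U(\infty))\downarrow\mathbb P(U(\infty)=0)<1.$$
So for some $c>0$ and all large $k$,
$$\mathbb P(U(t)=U(\infty),\ \mathcal S)\le\mathbb E\big[(1-c)^{Z_k};\,Z_k>0\big].$$
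The right side tends to $0$. Thus, almost surely on $\mathcal S$, the nondecreasing concave function $U$ does not attain its supremum at any finite $t$. It is therefore strictly increasing, and so is $M$. ∎

## 6. Two consequences

### 6.1 Infinite mean

**Corollary 8.** Suppose $\mathbb P(X>x)\asymp x^{-\alpha}$ for $x\ge1$, where $0<\alpha<1$. For every $\beta>0$, in either model and for $j=1,2$,
$$\mathbb E|m_n|^j\asymp a_n^{\alpha^n}.$$
If $a_n\to0$, then $m_n\to0$ in probability if and only if $\alpha^n\log(1/a_n)\to\infty$. The root is magnetized if and only if $\alpha^n\log(1/a_n)\to0$.

Here the threshold is doubly exponential and does not depend on the temperature.

*Proof.* On $(0,1]$ we have $\Phi(y)\asymp\mathbb E\min(1,Xy)\asymp y^\alpha$. Hence $z_{n,k}\asymp z_{n,k+1}^\alpha$ for $k<n$. In the bulk model this uses (10) and $a_n\le2z_{n,k+1}$. Taking logarithms and summing a geometric series gives
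$$z_{n,k}\asymp a_n^{\alpha^{n-k}},$$
uniformly in $k$ and $n$. Theorem 1 gives the first two assertions.

If $\alpha^n\log(1/a_n)\to0$, then $\liminf_nz_{n,k}\ge c$ for every $k$. Since $Z_k/k\to\infty$ on $\mathcal S$, Theorem 2 shows that the root is magnetized.

Otherwise, there are $s>0$ and a subsequence along which $z_{n,k}\le Cy_k$, where $y_k=\exp(-s\alpha^{-k})$. The function $H(y)=1-\mathbb E(1-y)^X$ is strictly increasing, fixes $\mathbb P(\mathcal S)$, and satisfies $H(y)\le Cy^\alpha$. Hence $H^{\circ(k-i)}(y_k)\le C'y_i$ for $k\ge i$. Fix $i$ with $C'y_i<\mathbb P(\mathcal S)$. Along the subsequence, for $k\ge i$,
$$(1-e^{-k/C})\,\mathbb P(Z_kz_{n,k}>k)\le\mathbb E\big[1-(1-y_k)^{Z_k}\big]=H^{\circ k}(y_k)\le H^{\circ i}(C'y_i).$$
By Theorem 2, $\pi\le H^{\circ i}(C'y_i)<\mathbb P(\mathcal S)$. ∎

### 6.2 Critical and near-critical rates

**Corollary 9.** Let $j=1$. Suppose either that $\mathbb EX^3<\infty$, in which case set $q=3$, or that $\mathbb P(X>x)\asymp x^{-q}$ for $x\ge1$, with $1<q<3$. Uniformly in $n\ge1$, in the field law, and in $\beta$ in compact subsets of $(0,\infty)$, the boundary model satisfies
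$$\mathbb Em_n\asymp\min\Big\{a_n\lambda^n,\ \Big(\sum_{k=0}^{n-1}\lambda^{-k(q-1)}\Big)^{-1/(q-1)}\Big\}.$$
At $\lambda=1$, the bulk model satisfies $\mathbb Em_n\asymp\min\{na_n,\ a_n^{1/q}\}$.

*Proof.* We have $t-g_1(t)\asymp\min(t,t^3)$. So for $a,y\in[0,1]$,
$$a+\lambda y-\mathbb Eg_1(a+\theta Xy)\asymp a^3+y^q.\tag{18}$$

Take $a=0$. Since $\Phi(y)\asymp y$, the mean value theorem gives $\Phi(y)^{1-q}-(\lambda y)^{1-q}\asymp1$ on $(0,1]$. Iterating from $z_{n,n}=g_1(a_n)$ gives, in the boundary model,
$$z_{n,0}^{1-q}\asymp(a_n\lambda^n)^{1-q}+\sum_{k<n}\lambda^{-k(q-1)}.$$

In the bulk model at $\lambda=1$, the orbit of $0$ under $y\mapsto\mathbb Eg_1(a_n+\theta Xy)$ is nondecreasing. By (18), its increments are at most $a_n$, and its values are at most $Ca_n^{1/q}$. For small $a_n$, the increments are at least $a_n/2$ as long as $y\le ca_n^{1/q}$. For $a_n$ bounded below, $z_{n,0}\ge g_1(a_n)$ suffices. Thus $z_{n,0}\asymp\min\{na_n,a_n^{1/q}\}$.

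Theorem 1 gives both claims. ∎

At $\lambda=1$, the boundary estimate reads $\mathbb Em_n\asymp\min\{a_n,n^{-1/(q-1)}\}$. For these offspring laws, this gives the matching bounds on the mean magnetization asked for in [1, Remark 4.10]. For general laws, Theorem 1 does so through (1).

For the plus boundary condition and $\lambda\le1-1/n$, we obtain $\mathbb Em_n\asymp(1-\lambda)^{1/(q-1)}\lambda^n$. For the Ising model with power tails, this shows that the upper bound in [2, Theorem 1.10] is the true order, as its authors expected.

As $n\to\infty$ with the field fixed, the bulk estimate agrees with the critical exponent for a constant field found in [4].
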